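# Stable models of every order for time-domain scattering by small particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kachanovska and Savchuk approximate the wave scattered by $N$ sound-soft Lipschitz particles of size $\varepsilon$ with error $O(\varepsilon^3)$. Their constant grows with time and with $N$. For every $p\ge0$ we construct an energy-conserving model with at most $\binom{p+3}{3}$ unknowns per particle and error $O(\varepsilon^{2p+3})$, uniformly for all $t\ge 0$. The particles may be arbitrary compact sets, including trapping ones. For any number of particles at mutual distance at least $d$, the error is $O(t(\varepsilon/d)^{2p+3})$, with a constant independent of their number and shapes. Conversely, every dilation-invariant Galerkin model with error $o(\varepsilon^{2p+1})$ contains ours.

## 1. Introduction

A wave in $\mathbb R^3$ that meets $N$ sound-soft particles of size $\varepsilon$ produces a scattered field of size $O(\varepsilon)$. One wants to approximate this field by a stable model with a few time-dependent unknowns per particle. The best results known to me are the following.

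- Sini, Wang and Yao [4] justified a point-source model under a smallness condition on the geometry. Its error is $O(\varepsilon^2)$ for fixed $N$ on bounded time intervals. They also treat growing $N$, with larger errors. For matched expansions around one particle, see [5].
- Kachanovska [3] introduced stable Galerkin models for discs. Kachanovska and Savchuk [1, Theorem 2.1] extended them to Lipschitz particles in $\mathbb R^3$. They bound the error by $C(1+t)^m\varepsilon^3$ for a Galerkin model and a simplified version of it, and by $C(1+t)^m\varepsilon^2$ for the Born model. The constant in the Galerkin estimate carries a factor $N^{5/2}d^{-10}$, where $d\le1$ is the separation [1, Theorem 4.2].
- In [2] the same authors obtained error bounds that do not deteriorate in time. They treat the point-source model and a single smooth star-shaped particle.

This paper improves [1, Theorem 2.1] in five ways.

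1. The error $\varepsilon^3$ becomes $\varepsilon^{2p+3}$ for every $p$. Four unknowns per particle give $\varepsilon^5$, and ten give $\varepsilon^7$.
2. The growth in time disappears, for the new models and for all three models of [1].
3. The Galerkin estimates hold uniformly in $N$: with a factor $t$ in general, and without it under a weak-coupling condition.
4. The Galerkin estimates need no regularity of the particles, and their constants do not depend on the shapes.
5. The approximation spaces are the smallest possible among dilation-invariant Galerkin spaces.

Several tools are borrowed. The asymptotic Galerkin method is from [3, 1]. Reading a Galerkin scheme as a constrained wave equation follows Sayas and coauthors [6, 7]. For integral equations on general compact sets, see [8]. Our basis is suggested by classical low-frequency expansions [9]. The doubling of the order is a duality argument of Aubin–Nitsche type, and Section 6 uses the idea of Kato smoothness [10].

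## 2. Models and results

### Galerkin models

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb R^3)$, $\langle\cdot,\cdot\rangle$ for the bilinear duality pairing, and $B_r=B(0,r)$. Functions are real, apart from Fourier–Laplace transforms. Put
$$G_j(x)=\frac{|x|^{2j-1}}{4\pi(2j)!},\qquad\text{so that}\quad -\Delta G_0=\delta_0,\quad \Delta G_j=G_{j-1}\ \ (j\ge1).$$
For a compact set $F$, let $X(F)=\{\mu\in H^{-1}(\mathbb R^3):\operatorname{supp}\mu\subset F\}$. This is a Hilbert space with inner product $\langle\nu,G_0*\mu\rangle$. Its norm is
$$\|\mu\|_*=\sup\{\langle\mu,v\rangle: v\in C_c^\infty(\mathbb R^3),\ \|\nabla v\|\le1\},$$
which is equivalent on $X(F)$ to the $H^{-1}$ norm. If $F$ is a Lipschitz boundary, then $X(F)=H^{-1/2}(F)$.

Let $K$ be the union of pairwise disjoint compact sets $K_1,\dots,K_N$, and write $X=X(K)$. In the setting of [1], $K_k$ is the boundary of the $k$th particle. For Cauchy data $(u_0,u_1)$ put
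$$\mathcal E_s^2=\sum_{i=1}^s\big(\|\nabla^iu_0\|^2+\|\nabla^{i-1}u_1\|^2\big).$$
We always assume that the data are compactly supported in $\mathbb R^3\setminus K$ and that $\mathcal E_2<\infty$. Let $u^{\rm inc}$ be the free wave with these data. Let $u$ be the exact total field, that is, the Dirichlet wave with values in $H_0^1(\mathbb R^3\setminus K)\subset H^1(\mathbb R^3)$.

A *model* is a space $W=W_1\oplus\dots\oplus W_N$, where each $W_k\subset X(K_k)$ is a closed subspace. With $\mathcal G=\delta(t-|x|)/(4\pi|x|)$, one seeks a causal $W$-valued density $\lambda$ such that
$$u_W=u^{\rm inc}+\mathcal G*\lambda\quad\text{satisfies}\quad\langle\nu,u_W(t)\rangle=0\qquad(\nu\in W,\ t>0).\tag{1}$$
If $W$ has a finite basis of surface densities $e_\alpha$, this is the system
$$\sum_\beta\iint\frac{\lambda_\beta(t-|x-y|)}{4\pi|x-y|}\,e_\alpha(x)e_\beta(y)\,dS_x\,dS_y=-\int u^{\rm inc}(x,t)\,e_\alpha(x)\,dS_x .$$
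Every model is well posed and conserves energy, with no condition on the geometry (Proposition 6).

### The approximation spaces

For a polynomial $P$, define $\sigma_F[P]\in X(F)$ by $\sigma_F[0]=0$ and
$$\sum_{j\ge0}\big\langle\nu,\ G_j*\sigma_F[\Delta^jP]\big\rangle=\langle\nu,P\rangle\qquad\text{for all }\nu\in X(F).\tag{2}$$
By the Riesz theorem and induction on the degree, this determines a linear map $P\mapsto\sigma_F[P]$. Set
$$V_p(F)=\{\sigma_F[P]:\deg P\le p\},\qquad \dim V_p(F)\le\tbinom{p+3}{3}.$$

On a Lipschitz boundary, each basis function costs one solve with the Laplace single-layer operator $S_0$. For harmonic $P$ we have $\sigma_F[P]=S_0^{-1}P$. Thus $V_0$ is the space of [1], and $V_1=S_0^{-1}\operatorname{span}\{1,x_1,x_2,x_3\}$. The first correction appears in degree two:
$$\sigma_F[|x|^2]=S_0^{-1}\big(|x|^2-6\,G_1*\sigma_F[1]\big).$$

The construction commutes with translations. Homogeneity of $G_j$ gives
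$$\sigma_{\rho F}[P](x)=\rho^{-2}\sigma_F[P(\rho\,\cdot)](x/\rho),\qquad\|\rho^{-2}\mu(\cdot/\rho)\|_*=\rho^{1/2}\|\mu\|_*.\tag{3}$$
So the basis is computed once per shape.

### Results

In Theorems 1 and 2 we assume
$$K_k\subset\overline B(c_k,a_k),\qquad 0<4a_k\le R_k\le1,\qquad\text{the balls }B(c_k,R_k)\text{ are disjoint},\tag{4}$$
and we put $\theta=\max_k a_k/R_k$. A set $K_k$ may be disconnected, so a tight cluster can count as one particle.

**Theorem 1 (any number of particles).** Assume (4). Let $p\ge0$, let $W_k\supset V_p(K_k)$ for all $k$, and put $e=u-u_W$. For $t\ge0$ and $\operatorname{dist}(x,K)\ge\delta>0$,
$$|e(x,t)|\le C_{p,\delta}\,t\,\theta^{2p+3}\mathcal E_{2p+7},\qquad\|\nabla e(t)\|^2+\|\partial_te(t)\|^2\le C_p\,t\,\theta^{2p+3}\mathcal E_{p+4}^2 .$$
The constants depend only on their subscripts.

**Theorem 2 (all times).** There is an absolute constant $\kappa_0>0$ with the following property. In Theorem 1, suppose also that all the balls $B(c_k,R_k)$ lie in $B_L$, where $L\ge1$, and that
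$$\kappa:=\max_k\sum_{l\ne k}\frac{a_l}{|c_k-c_l|}\le\kappa_0 .$$
Then for all $t\ge0$ and $\operatorname{dist}(x,K)\ge\delta$,
$$|e(x,t)|\le C_{p,\delta,L}\,\theta^{2p+3}\mathcal E_{4p+9},\qquad\|\nabla e(t)\|^2+\|\partial_te(t)\|^2\le C_{p,L}\,\theta^{2p+3}\mathcal E_{2p+5}^2 .$$

For example, take $N\asymp\varepsilon^{-1}$ particles of radius $\varepsilon$ in a fixed ball, with centres separated by $d=(M\varepsilon)^{1/3}$. The bound of [1] does not tend to zero in this critical regime. Theorem 1 gives the error $O(t\,\varepsilon^{2+4p/3})$. Since $\kappa\le C\varepsilon/d^3=C/M$, Theorem 2 removes the factor $t$ when $M$ is large.

The regime of [1] is a special case of the following *shrinking family*: $K_k=c_k+\varepsilon F_k$, where the distinct points $c_k$ and the compact sets $F_k$ are fixed, and the $K_k$ are disjoint for $0<\varepsilon\le1$.

**Corollary 3.** For a shrinking family, let $W_k\supset V_p(K_k)$ for all $k$. Then, for all $0<\varepsilon\le1$,
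$$\sup_{t\ge0}\ \sup_{\operatorname{dist}(x,K)\ge\delta}|u-u_W|(x,t)\le C\varepsilon^{2p+3}\mathcal E_{4p+9},$$
where $C$ depends only on $p$, $\delta$, the centres and a bound for the sets $F_k$.

Call a model for a shrinking family *dilation-invariant* if $W_k=\{\mu((\cdot-c_k)/\varepsilon):\mu\in\widehat W_k\}$ for fixed closed subspaces $\widehat W_k\subset X(F_k)$.

**Theorem 4 (converse).** Consider a dilation-invariant model. Suppose $q\ge0$ is the least integer such that $V_q(F_k)\not\subset\widehat W_k$ for some $k$. Let $O$ be any open ball whose closure contains no centre. Then there are $f\in C_c^\infty(O)$ and $c>0$ such that, for the data $(0,f)$ and all small $\varepsilon$,
$$\sup_{t\ge0}\ \sup_{x\in O}\ e^{-t/2}\,|u-u_W|(x,t)\ge c\,\varepsilon^{2q+1}.$$

Hence a dilation-invariant model has error $o(\varepsilon^{2p+1})$, even allowing polynomial growth in time, if and only if it contains $V_p$ on every particle. In that case its error is $O(\varepsilon^{2p+3})$ uniformly in time.

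On a Lipschitz boundary, $\sigma_F$ is injective on harmonic polynomials by the maximum principle. Therefore $\dim V_p\ge(p+1)^2$, and four unknowns per particle are necessary to beat $\varepsilon^3$ in this class. Since $(p+2)^2>\binom{p+3}{3}$ for $p\le4$, we have $V_{p+1}\neq V_p$ for these $p$, so the exponent $2p+3$ is exact for $V_p$ on every Lipschitz shape. On a sphere, the operators in (2) preserve each space of spherical harmonics. There $V_p$ consists of the harmonics of degree at most $p$, and the exponent is exact for every $p$.

Like the Galerkin model of [1], our models involve double integrals. The two models of [1] that avoid them also turn out to be accurate for all times.

**Theorem 5.** In the setting of [1], fix smooth compactly supported data and a compact observation set, both outside the closed balls enclosing the unscaled particles. Then the errors of the simplified model and the Born model of [1] are $O(\varepsilon^3)$ and $O(\varepsilon^2)$, respectively, uniformly for $t\ge0$.

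These are uniform bounds. We do not claim the exponential decay that [2] obtains for one star-shaped particle.

## 3. Preliminaries

### Models as constrained wave equations

For a model $W$, let
$$H_W=\{v\in H^1(\mathbb R^3):\langle\nu,v\rangle=0\text{ for all }\nu\in W\}.$$
The closed form $(\nabla v,\nabla w)$ on $H_W$ defines a self-adjoint operator $A_W\ge0$ in the $L^2$-closure of $H_W$. The annihilator of $C_c^\infty(\mathbb R^3\setminus K)$ is $X$. Hence $H_X=H_0^1(\mathbb R^3\setminus K)\subset H_W$, and $A_X$ is the Dirichlet Laplacian.

If $w\in D(A_W)$, then $\Delta w+A_Ww$ annihilates $H_W$. Since $W$ is closed,
$$\Delta w+A_Ww\in W.\tag{5}$$

A *$W$-wave* is a solution of $w_{tt}+A_Ww=0$ for $t\in\mathbb R$. It conserves
$$\mathcal E_s(w)^2=\sum_{i=1}^s\big(\|A_W^{i/2}w\|^2+\|A_W^{(i-1)/2}w_t\|^2\big).$$
If $f\in H^2$ has compact support off $K$, then $f\in D(A_W)$ and $A_Wf=-\Delta f$. By iteration, the $W$-wave with data $(u_0,u_1)$ has $\mathcal E_s(w)=\mathcal E_s$, whatever $W$ is.

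**Proposition 6.** Problem (1) has a solution $\lambda$ that is bounded and continuous with values in $W$. It is unique among causal Laplace-transformable distributions. For $t\ge0$, the field $u_W$ is the $W$-wave with data $(u_0,u_1)$, and
$$|u_W(x,t)|\le C_\delta\,\mathcal E_2\qquad\text{if }\operatorname{dist}(x,K)\ge\delta.$$
In particular, $u=u_X$.

*Proof.* Let $w$ be that $W$-wave. By (5) and conservation of $\mathcal E_2$, the function $\lambda=w_{tt}-\Delta w$ is bounded and continuous with values in $W$. The difference $w-u^{\rm inc}$ has zero Cauchy data. For $t\ge0$ it is therefore the retarded potential of $\lambda 1_{t\ge0}$, which proves (1).

For uniqueness, take the Laplace transform $\tilde\lambda(s)$ of a solution of the homogeneous problem at large real $s$. It satisfies $\langle\tilde\lambda(s),(s^2-\Delta)^{-1}\tilde\lambda(s)\rangle=0$, so it vanishes.

Finally, $\Delta w=-A_Ww$ off $K$. Interior regularity and Sobolev's inequality give
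$$|w(x)|\le C_\delta(\|w\|_{L^6}+\|A_Ww\|)\le C_\delta\mathcal E_2.\qquad\square$$

By mollification and Proposition 6, it suffices to prove Theorems 1 and 2 for smooth data. We call a $W$-wave *regular* if its data lie in $\bigcap_jD(A_W^j)$. We call it a *test wave* if its data at some time lie in $C_c^\infty(\mathbb R^3\setminus K)$. Test waves are regular. Their time derivatives are test waves, and $\mathcal E_s(w_t)\le\mathcal E_{s+1}(w)$.

### Estimates independent of the shape

Put $[v]_a=\|\nabla v\|_{L^2(B_{2a})}+a^{-1}\|v\|_{L^2(B_{2a})}$, and let $\mu\in X(\overline B_a)$. Multiplying $v$ by a cutoff gives
$$|\langle\mu,v\rangle|\le C\|\mu\|_*[v]_a.\tag{6}$$
By the Riesz theorem in $H^1(B_{2a})$, there are a function $f$ and a vector field $\mathbf f$, both vanishing outside $B_{2a}$, such that
$$\mu=f+\operatorname{div}\mathbf f,\qquad a\|f\|+\|\mathbf f\|\le C\|\mu\|_*.\tag{7}$$
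For $\Psi\in W^{2,1}_{\rm loc}(\mathbb R^3)$, Young's inequality then gives
$$[\Psi*\mu]_a\le C\|\mu\|_*\sum_{i=0}^2a^{i-2}\|\nabla^i\Psi\|_{L^1(B_{4a})}.\tag{8}$$
The constants in (6)–(8) are absolute. In particular,
$$[G_j*\mu]_a\le C_j\,a^{2j}\|\mu\|_*\qquad(j\ge1).\tag{9}$$

## 4. A local approximation lemma

Fix $p\ge0$, and set $n=p+3$ and $m=\lfloor n/2\rfloor$. The next lemma makes two assertions. The density of a regular wave is close to $V_p$. Also, a wave that satisfies the constraints in $V_p$ nearly satisfies the full Dirichlet condition.

**Lemma 7.** Let $F\subset\overline B_a$ be compact, with $4a\le R\le1$. Let $Z$ be a closed subspace with $V_p(F)\subset Z\subset X(F)$. Suppose $w_0,\dots,w_m\in H^1(B_R)$ and $\mu_0,\dots,\mu_{m-1}\in Z$ satisfy, for $0\le j<m$,
$$\Delta w_j=w_{j+1}+\mu_j\ \text{ in }B_R,\qquad\langle\nu,w_j\rangle=0\ \text{ for all }\nu\in Z.$$
Put
$$E^2=\sum_{1\le2j+1\le n}\|\nabla w_j\|_{L^2(B_R)}^2+\sum_{2\le2j\le n}\|w_j\|^2_{L^2(B_R)}.\tag{10}$$
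Then $h=w_0+\sum_{j<m}G_j*\mu_j$ is $C^{p+1}$ near $0$. If $P$ is its Taylor polynomial of degree $p$ at $0$, then
$$\|\mu_0-\sigma_F[P]\|_*\le C_p(a/R)^{p+3/2}E.\tag{11}$$
Moreover,
$$|\langle\nu,w_0\rangle|\le C_p(a/R)^{p+3/2}E\,\|\nu\|_*\qquad\text{for all }\nu\in X(F).\tag{12}$$

*Proof.* Replace $w_j$ by $R^{2j+1/2}w_j(R\,\cdot)$, $\mu_j$ by $R^{2j+5/2}\mu_j(R\,\cdot)$, and $\nu$ by $R^{5/2}\nu(R\,\cdot)$. By (3), this preserves the hypotheses, the norm $\|\nu\|_*$, and the left sides of (11) and (12). The norms in (10) are multiplied by $R^{2j}$ with $j\ge0$, or by $R^{2j-1}$ with $j\ge1$, so $E$ does not increase. We may therefore assume $R=1$.

*Step 1: regularity of $h$.* Take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For $v\in C_c^\infty(\mathbb R^3)$,
$$\langle\mu_j,v\rangle=-(\nabla w_j,\nabla(\chi v))-(w_{j+1},\chi v),\qquad\|\chi v\|_{H^1}\le C\|\nabla v\|.$$
Hence $\|\mu_j\|_*\le CE$. It follows that $\|G_j*\mu_j\|_{L^2(B_1)}\le CE$, by Sobolev's inequality for $j=0$ and by (9) with radius $1/2$ for $j\ge1$. If $b$ is the mean of $w_0$ on $B_1$, Poincaré's inequality now gives $\|h-b\|_{L^2(B_1)}\le CE$.

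The equations for $w_j$ and $G_j$ give, by induction,
$$\Delta^ih=w_i+\sum_{j=i}^{m-1}G_{j-i}*\mu_j\qquad(0\le i\le m).\tag{13}$$
In particular $\Delta^m(h-b)=w_m$, and $\|w_m\|_{H^{n-2m}(B_1)}\le E$. Interior elliptic regularity yields
$$\|h-b\|_{H^{p+3}(B_{1/2})}\le CE.$$

*Step 2: the Taylor remainder.* In three dimensions, $H^{p+3}(B_{1/2})$ embeds in $C^{p+1}(\overline B_{1/2})$ and in $W^{p+2,3}(B_{1/2})$. Put $g=h-P$. Taylor's theorem for $l\le p+1$, and Hölder's inequality for $l=p+2$, give
$$\|\nabla^lg\|_{L^2(B_{2a})}\le Ca^{p+5/2-l}E\qquad(0\le l\le p+2).$$
If $i<m$, then $2i+1\le p+2$. Therefore
$$a^{2i}[\Delta^ig]_a\le Ca^{p+3/2}E\qquad(0\le i<m).\tag{14}$$

*Step 3: a triangular system.* Put $\rho_j=\mu_j-\sigma_F[\Delta^jP]$, which lies in $Z$. Note that $\Delta^mP=0$, since $2m>p$. Subtract (2), written for $\Delta^iP$, from (13). For all $\nu\in X(F)$ and $i<m$ we obtain
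$$\langle\nu,w_i\rangle=\langle\nu,\Delta^ig\rangle-\sum_{j=i}^{m-1}\langle\nu,G_{j-i}*\rho_j\rangle.\tag{15}$$
For $\nu=\rho_i$ the left side vanishes, and the term $j=i$ of the sum is $\|\rho_i\|_*^2$. By (6) and (9),
$$a^{2i}\|\rho_i\|_*\le Ca^{2i}[\Delta^ig]_a+C\sum_{j=i+1}^{m-1}a^{2j}\|\rho_j\|_*.$$
Downward induction and (14) give $a^{2i}\|\rho_i\|_*\le Ca^{p+3/2}E$ for all $i<m$. The case $i=0$ is (11). Inserting these bounds and (14) into (15) with $i=0$ gives (12). $\square$

## 5. Proof of Theorem 1

For a regular wave $w$ of any model, let $E_k(w)(t)$ be the quantity (10) on $B(c_k,R_k)$, formed with $w_j=\partial_t^{2j}w(t)$. The balls are disjoint, so
$$\sum_kE_k(w)(t)^2\le\mathcal E_n(w)^2.\tag{16}$$
This inequality is the reason why no constant depends on $N$.

We compare the exact evolution with the model through
$$J(u,z)=(u_t,z)-(u,z_t),\qquad I_T(u,z)=J(u,z)(T)-J(u,z)(0).$$

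**Lemma 8.** Under the hypotheses of Theorem 1, every regular $X$-wave $u$ and regular $W$-wave $z$ satisfy
$$|I_T(u,z)|\le C_p\,\theta^{2p+3}\int_0^T\sum_kE_k(u)E_k(z)\,dt.$$

*Proof.* Fix $t$, and write $\Delta u+A_Xu=\sum_k\mu^{(k)}$ with $\mu^{(k)}\in X(K_k)$. Since $u\in H_X\subset H_W$, we have $(u,A_Wz)=(\nabla u,\nabla z)$. Hence
$$\frac d{dt}J(u,z)=-(A_Xu,z)+(\nabla u,\nabla z)=-\sum_k\langle\mu^{(k)},z\rangle.$$
By (5), Lemma 7 applies on $B(c_k,R_k)$ to the functions $\partial_t^{2j}u$ with $Z=X(K_k)$, and to the functions $\partial_t^{2j}z$ with $Z=W_k$. Estimate (11) for $u$ provides $\nu_k\in V_p(K_k)$ with
$$\|\mu^{(k)}-\nu_k\|_*\le C\theta^{p+3/2}E_k(u).$$
Since $\langle\nu_k,z\rangle=0$, estimate (12) for $z$ gives
$$|\langle\mu^{(k)},z\rangle|=|\langle\mu^{(k)}-\nu_k,z\rangle|\le C\theta^{2p+3}E_k(u)E_k(z).$$
Sum over $k$ and integrate in time. $\square$

**Lemma 9.** Fix $T\ge0$ and an integer $r\ge1$. Suppose that all test $X$-waves $u$ and test $W$-waves $z$ satisfy
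$$|I_T(u,z)|\le\eta\,\mathcal E_r(u)\Big(\mathcal E_r(z)+\sup_t\|z(t)\|\Big).\tag{17}$$
Then, for smooth data and $\operatorname{dist}(x,K)\ge\delta$,
$$\|\nabla e(T)\|^2+\|e_t(T)\|^2\le4\eta\,\mathcal E_{r+1}^2,\qquad|e(x,T)|\le C_{r,\delta}\,\eta\,\mathcal E_{2r+1}.$$

*Proof.* Put $v=u_W$. Since $u\in H_W$, we have $J(u,v_t)=(u_t,v_t)+(\nabla u,\nabla v)$. At $t=0$ this equals $\mathcal E_1^2$. Both $u$ and $v$ conserve energy, so
$$\|\nabla e(T)\|^2+\|e_t(T)\|^2=2\mathcal E_1^2-2J(u,v_t)(T)=-2I_T(u,v_t).$$
Applying (17) with $z=v_t$, and using $\|v_t\|\le\mathcal E_1$, gives the first bound.

For the second bound, let $O=B(x,\delta)$ and $\psi,\phi\in C_c^\infty(O)$. Let $z$ be the $W$-wave with $z(T)=\psi$ and $z_t(T)=\phi$. For $y\in H_W$, Sobolev's inequality gives $|(\phi,y)|\le C_\delta\|\phi\|\,\|A_W^{1/2}y\|$. By duality, $\|A_W^{-1/2}\sin(tA_W^{1/2})\phi\|\le C_\delta\|\phi\|$, and so
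$$\sup_t\|z(t)\|\le\|\psi\|+C_\delta\|\phi\|.$$
The quantity $J(v,z)$ is constant in time, and $e$ has zero Cauchy data. Thus
$$(e_t(T),\psi)-(e(T),\phi)=I_T(u,z).$$
By (17),
$$\|e(T)\|_{H^{1-r}(O)}+\|e_t(T)\|_{H^{-r}(O)}\le C\eta\,\mathcal E_r.\tag{18}$$

The waves $\partial_t^{r+1}u$ and $\partial_t^{r+1}v$ also have the same smooth data. So (18) holds for $\partial_t^{r+1}e$, with $\mathcal E_{2r+1}$ on the right. Choose $j$ with $2j\in\{r+1,r+2\}$. Since $\partial_t^{2j}e=\Delta^je$ on $O$, in either case we obtain
$$\|\Delta^je(T)\|_{H^{2-2j}(O)}\le C\eta\,\mathcal E_{2r+1}.$$
Together with (18), interior elliptic regularity gives $\|e(T)\|_{H^2(B(x,\delta/2))}\le C\eta\,\mathcal E_{2r+1}$. Sobolev embedding finishes the proof. $\square$

By Lemma 8, the Cauchy–Schwarz inequality and (16), condition (17) holds with $r=p+3$ and $\eta=C_pT\theta^{2p+3}$. Lemma 9 now proves Theorem 1. $\square$

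## 6. Proof of Theorem 2 and Corollary 3

Let $a=\max_ka_k$, so that $a\le\theta$. We split each wave at a frequency of order $1/a$. Below this frequency, the local energy is integrable in time. Above it, the wave may be trapped, but it carries very little energy.

Put $\Phi_\omega(x)=e^{i\omega|x|}/(4\pi|x|)$ and $\hat w(\omega)=\int_0^\infty e^{i\omega t}w(t)\,dt$. We use two standard facts about free space.

**(F1)** [11, Theorem 3.1] If $\operatorname{Im}\omega>0$ and $f\in L^2$ vanishes outside $B_{2L}$, then $\|\Phi_\omega*f\|_{H^j(B_L)}\le C_L(1+|\omega|)^{j-1}\|f\|$ for $j=0,1,2$.

**(F2)** [12, Lemma 2.2] Free waves in $\mathbb R^3$ satisfy $\int_{\mathbb R}\|u^{\rm inc}(t)\|^2_{H^1(B_{2L})}\,dt\le C_L\mathcal E_1^2$.

By (7) and (F1),
$$\|\Phi_\omega*\mu\|_{H^1(B_L)}\le C_L(1+|\omega|)\|\mu\|_*\qquad(\mu\in X).\tag{19}$$

**Lemma 10.** There is an absolute constant $\kappa_0\in(0,1]$ with the following property. Assume (4) and $\kappa\le\kappa_0$. If $\operatorname{Im}\omega\ge0$ and $a|\omega|\le\kappa_0$, then every complex $\mu\in X$ satisfies
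$$|\langle\bar\mu,\Phi_\omega*\mu\rangle|\ge\tfrac13\|\mu\|_*^2.$$

*Proof.* Write $\mu=\sum_k\mu^{(k)}$ with $\mu^{(k)}\in X(K_k)$. Put $b_k=\|\mu^{(k)}\|_*$ and $S=\sum_k b_k^2$. Assume $a|\omega|\le1$.

The kernel $\Psi=\Phi_\omega-G_0=\frac{i\omega}{4\pi}\int_0^1e^{i\omega s|x|}ds$ satisfies
$$|\Psi|\le|\omega|,\qquad|\nabla\Psi|\le|\omega|^2,\qquad|\nabla^2\Psi|\le C\big(|\omega|^3+|\omega|^2/|x|\big).$$
By (6) and (8),
$$\big|\langle\bar\mu^{(k)},\Phi_\omega*\mu^{(k)}\rangle-b_k^2\big|\le Ca|\omega|\,b_k^2.$$

Now let $k\ne l$ and $d=|c_k-c_l|$, so that $d\ge4(a_k+a_l)$. The balls $B(c_k,2a_k)$ and $B(c_l,2a_l)$ are at distance at least $d/2$. At such distances, $|\nabla^i\Phi_\omega|\le Cd^{-1}(|\omega|+d^{-1})^i$ for $i\le2$. In the representation (7) of $\mu^{(k)}$ we have $\|f\|_{L^1}\le Ca_k^{1/2}b_k$ and $\|\mathbf f\|_{L^1}\le Ca_k^{3/2}b_k$. Also $a_k(|\omega|+d^{-1})\le2$. The same bounds hold for $l$. Hence
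$$|\langle\bar\mu^{(k)},\Phi_\omega*\mu^{(l)}\rangle|\le C\frac{\sqrt{a_ka_l}}{d}\,b_kb_l\le C\,\frac{a_lb_k^2+a_kb_l^2}{d}.$$

Summing gives $|\langle\bar\mu,\Phi_\omega*\mu\rangle-S|\le C_0(a|\omega|+\kappa)S$, with $C_0\ge1$ absolute. Take $\kappa_0=1/(4C_0)$. Then $|\langle\bar\mu,\Phi_\omega*\mu\rangle|\ge S/2$, while the case $\omega=0$ gives $\|\mu\|_*^2\le3S/2$. $\square$

Fix an even function $\beta\in C_c^\infty(-1,1)$ with $0\le\beta\le1$ and $\beta=1$ on $[-\frac12,\frac12]$. Let $\varphi_\Lambda$ be the inverse Fourier transform of $\beta(\cdot/\Lambda)$, and take $\Lambda=\kappa_0/(2a)$. For a $W$-wave $w$, set
$$w^{\rm lo}=\beta(A_W^{1/2}/\Lambda)w=\varphi_\Lambda*_tw,\qquad w^{\rm hi}=w-w^{\rm lo}.$$

**Lemma 11.** Under the geometric hypotheses of Theorem 2, every test wave $w$ of every model $W$ satisfies
$$\int_{\mathbb R}\|w^{\rm lo}(t)\|^2_{H^1(B_L)}\,dt\le C_L\,\mathcal E_2(w)^2.$$

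*Proof.* After a translation in time, the data at $t=0$ lie in $C_c^\infty(\mathbb R^3\setminus K)$. Let $w^{\rm inc}$ be the free wave with these data, and let $\lambda=w_{tt}-\Delta w$. Take $\omega=\tau+i\gamma$ with $|\tau|\le\Lambda$ and $0<\gamma\le\Lambda$. By (1),
$$\hat w=\widehat{w^{\rm inc}}+\Phi_\omega*\hat\lambda,\qquad\big\langle\overline{\hat\lambda},\hat w\big\rangle=0.$$
Lemma 10 and (6) give $\|\hat\lambda\|_*\le C\|\widehat{w^{\rm inc}}\|_{H^1(B_{2L})}$.

The same estimate applies to $w_t$. Its density has transform $-i\omega\hat\lambda$, because $\lambda(0)=0$. Combining the two estimates with (19), we obtain
$$\|\hat w\|_{H^1(B_L)}\le C_L\Big(\|\widehat{w^{\rm inc}}\|_{H^1(B_{2L})}+\|\widehat{w_t^{\rm inc}}\|_{H^1(B_{2L})}\Big).$$
By Plancherel's theorem and (F2),
$$\int_{-\Lambda}^{\Lambda}\|\hat w(\tau+i\gamma)\|^2_{H^1(B_L)}\,d\tau\le C_L\mathcal E_2(w)^2,$$
uniformly in $\gamma$. The same bound holds for the wave $w(-t)$.

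By Plancherel's theorem again, $\varphi_\Lambda*_t(e^{-\gamma|t|}w)$ has norm at most $C_L\mathcal E_2(w)$ in $L^2(\mathbb R;H^1(B_L))$. As $\gamma\to0$, it converges to $w^{\rm lo}(t)$ in $H^1$ for each $t$, since $\|w(t)\|_{H^1}$ grows at most linearly. Fatou's lemma completes the proof. $\square$

*Proof of Theorem 2.* Put $s=2p+3$ and $r=s+1$. We verify (17) with $\eta=C_{p,L}\theta^s$ for every $T$. Let $u$ be a test $X$-wave and $z$ a test $W$-wave.

Apply Lemma 11 to $\partial_t^{2j}w$ for $0\le j\le m$, where $w$ is $u$ or $z$. Since $2m+2\le r$,
$$\int_{\mathbb R}\sum_kE_k(w^{\rm lo})^2\,dt\le C\,\mathcal E_r(w)^2.$$
The waves $u^{\rm lo}$ and $z^{\rm lo}$ are regular. Lemma 8 and the Cauchy–Schwarz inequality in $(k,t)$ therefore give
$$|I_T(u^{\rm lo},z^{\rm lo})|\le C\theta^s\,\mathcal E_r(u)\,\mathcal E_r(z).\tag{20}$$

For the high frequencies, use $1-\beta(\xi/\Lambda)\le(2\xi/\Lambda)^s\le C\theta^s\xi^s$ for $\xi\ge0$. If $A$ is the operator associated with $w$, the spectral theorem gives, at every time,
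$$\|w^{\rm hi}\|+\|w^{\rm hi}_t\|+\|A^{-1/2}w_t^{\rm hi}\|\le C\theta^s\mathcal E_r(w).$$
Now
$$J(u,z)-J(u^{\rm lo},z^{\rm lo})=(u_t^{\rm hi},z)-(u^{\rm hi},z_t)+(u_t^{\rm lo},z^{\rm hi})-(u^{\rm lo},z_t^{\rm hi}).$$
Because $u^{\rm lo}\in H_W$, the last term is at most $\|\nabla u^{\rm lo}\|\,\|A_W^{-1/2}z_t^{\rm hi}\|$ in modulus. The whole expression is thus bounded, at every time, by
$$C\theta^s\mathcal E_r(u)\Big(\mathcal E_r(z)+\sup_t\|z(t)\|\Big).$$
With (20) this proves (17). Lemma 9 with $r=2p+4$ gives the theorem. $\square$

*Proof of Corollary 3.* Choose $r_0$ with $F_k\subset\overline B_{r_0}$ for all $k$. Choose $R\le1$ so that the balls $B(c_k,R)$ are disjoint. Set $a_k=r_0\varepsilon$ and $R_k=R$. Both $\theta$ and $\kappa$ are $O(\varepsilon)$, so Theorem 2 applies for $\varepsilon\le\varepsilon_0$, with some $\varepsilon_0>0$. For $\varepsilon_0<\varepsilon\le1$, Proposition 6 gives
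$$|u-u_W|\le2C_\delta\mathcal E_2\le2C_\delta(\varepsilon/\varepsilon_0)^{2p+3}\mathcal E_2.\qquad\square$$

## 7. Proof of Theorem 4

Fix $k$ with $V_q(F_k)\not\subset\widehat W_k$, and translate so that $c_k=0$. All distances between densities are taken in the norm $\|\cdot\|_*$.

*Step 1: choice of the data.* By minimality of $q$, we have $\sigma_{F_k}[P]\in\widehat W_k$ whenever $\deg P<q$. So the homogeneous polynomials $P$ of degree $q$ with $\sigma_{F_k}[P]\in\widehat W_k$ form a proper subspace. Choose a nonzero homogeneous polynomial $Q$ of degree $q$ such that $Q(\partial)$ annihilates this subspace.

Let $Y=e^{-|x|}/(4\pi|x|)$. We claim that $Q(\partial)Y$ does not vanish identically on $-O$. Otherwise, by analyticity, this distribution would be supported at $0$. Its Fourier transform $Q(i\xi)/(1+|\xi|^2)$ would then be a polynomial. That is impossible, since a nonzero multiple of $1+|\xi|^2$ is not homogeneous.

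We can therefore choose $f\in C_c^\infty(O)$ such that $w^0=Y*f$ satisfies $Q(\partial)w^0(0)\ne0$. Let $P^0_q$ be the homogeneous term of degree $q$ in the Taylor series of $w^0$ at $0$. Then $Q(\partial)P_q^0\neq0$, so
$$D:=\operatorname{dist}\big(\sigma_{F_k}[P_q^0],\widehat W_k\big)>0.$$

*Step 2: a positive error identity.* For the data $(0,f)$, put
$$w=\int_0^\infty e^{-t}u\,dt=(1+A_X)^{-1}f,\qquad\tilde w=\int_0^\infty e^{-t}u_W\,dt=(1+A_W)^{-1}f.$$
These are the $H^1$-orthogonal projections of $w^0$ onto the nested spaces $H_X\subset H_W$. By (5), we have $(1-\Delta)w=f-\mu$ and $(1-\Delta)\tilde w=f-\tilde\mu$, with $\mu\in X$ and $\tilde\mu\in W$. Let $\mu^{(k)}$ be the part of $\mu$ on $K_k$. Then
$$(f,\tilde w-w)=\|\tilde w-w\|_{H^1}^2=\|\mu-\tilde\mu\|_{H^{-1}}^2\ge c\,\operatorname{dist}(\mu^{(k)},W_k)^2.\tag{21}$$
The last inequality follows by multiplying by a fixed cutoff around $0$, so $c$ does not depend on $\varepsilon$ when $\varepsilon$ is small.

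*Step 3: the size of the distance.* Points have zero capacity in $\mathbb R^3$, so smooth compactly supported functions vanishing near the centres are dense in $H^1$. Each of them lies in $H_X$ for small $\varepsilon$. Hence $w\to w^0$ in $H^1$ as $\varepsilon\to0$. Since $\mu=(1-\Delta)(w^0-w)$, it follows that $\|\mu^{(k)}\|_*\to0$.

Fix $R\le1$ so that $\overline B_R$ avoids $\overline O$ and the other centres. For small $\varepsilon$ we have $\Delta w=w+\mu^{(k)}$ in $B_R$. Apply Lemma 7 with $p=q$, $Z=X(K_k)$, and $w_j=w$, $\mu_j=\mu^{(k)}$ for all $j$. Since $E$ stays bounded,
$$\|\mu^{(k)}-\sigma_{K_k}[P^\varepsilon]\|_*=O(\varepsilon^{q+3/2}),$$
where $P^\varepsilon$ is the Taylor polynomial of degree $q$ of $h^\varepsilon=w+\sum_{j<m}G_j*\mu^{(k)}$.

Now $h^\varepsilon\to w^0$ in $L^2(B_R)$, and $\Delta^m(h^\varepsilon-w^0)=w-w^0\to0$ in $H^1(B_R)$. By interior regularity, $h^\varepsilon\to w^0$ in $H^{q+3}(B_{R/2})$. So the homogeneous part $P_q^\varepsilon$ of degree $q$ tends to $P^0_q$.

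The terms of $P^\varepsilon$ of lower degree contribute elements of $W_k$. By (3),
$$\operatorname{dist}(\mu^{(k)},W_k)=\varepsilon^{q+1/2}\operatorname{dist}\big(\sigma_{F_k}[P_q^\varepsilon],\widehat W_k\big)+O(\varepsilon^{q+3/2})=\varepsilon^{q+1/2}(D+o(1)).$$
With (21), this gives $\int_0^\infty e^{-t}(f,u_W-u)\,dt\ge c\,\varepsilon^{2q+1}$ for small $\varepsilon$. The left side is at most $2\|f\|_{L^1}$ times the supremum in the theorem. $\square$

## 8. Proof of Theorem 5

Here $K_k\subset\overline B(c_k,\varepsilon r_k)$ is a Lipschitz boundary, and the balls $\overline B(c_k,r_k)$ are disjoint. Call their union $\mathcal B$. Let $\sigma_k=\sigma_{K_k}[1]$. The capacity $C_k=\langle\sigma_k,1\rangle$ and the norm $\|\sigma_k\|_{L^1(K_k)}$ are positive multiples of $\varepsilon$.

Number the Galerkin, simplified and Born models of [1] by $\alpha=1,2,3$. In the frequency domain [1, Section 6 and Appendix E], their scattered fields are
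$$-\ell^\alpha\big(\Phi_\omega(x-\cdot)\big)\cdot(M^\alpha)^{-1}\,\ell^\alpha\big(\widehat{u^{\rm inc}}\big).$$
The ingredients are as follows.

- $\ell_k^1(v)=\langle\sigma_k,v\rangle$. In $\ell_k^2$ and $\ell^3_k$, the function $v$ is replaced by its Taylor polynomial at $c_k$ of degree $1$ and $0$, respectively.
- $M^1_{kl}=\langle\sigma_k,\Phi_\omega*\sigma_l\rangle$.
- $M^2$ is the same matrix for the equilibrium densities $\sigma_k'$ of the spheres with centres $c_k$ and capacities $C_k$. These spheres lie in $\overline B(c_k,\varepsilon r_k)$, by monotonicity of capacity.
- $M^3=\operatorname{diag}(C_k)$.

For $\alpha=2,3$, let $g(t)$ be the difference between the scattered fields of models $\alpha$ and $1$ at an observation point, extended by zero to $t<0$. By Corollary 3, it suffices to show that $\|g\|_\infty=O(\varepsilon^{5-\alpha})$. By Huygens' principle, $u^{\rm inc}$ restricted to $\mathcal B\times(0,\infty)$ is smooth and compactly supported in time.

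*Step 1: $g$ and its derivatives are bounded uniformly in $t$ and $\varepsilon$.* For model 1, apply Proposition 6 to time derivatives. Model 3 is given by an explicit bounded formula.

For model 2, let $W'=\operatorname{span}\{\sigma'_k\}$. Choose cutoffs $\chi_k$ with disjoint supports, equal to $1$ near $\overline B(c_k,r_k)$. For $t>0$ put
$$y=\sum_k\chi_k\,C_k^{-1}\ell_k^2(u^{\rm inc}(t)).$$
These functions are bounded in $C_c^\infty(\mathbb R^3\times(0,\infty))$, uniformly in $\varepsilon$. Solve $w_{tt}+A_{W'}w=y_{tt}-\Delta y$ with zero data. By Duhamel's formula, every time derivative of $w$ has uniformly bounded energy. By (5),
$$(\partial_t^2-\Delta)(w-y)=\sum_k\lambda_k\sigma_k',\qquad\langle\sigma_k',w-y\rangle=-\ell_k^2(u^{\rm inc}).$$
So the $\lambda_k$ are the coefficients of model 2. Testing the first equation with $\chi_k$ shows that $C_k\lambda_k$ and its derivatives are uniformly bounded. The field of model 2 is a combination, with bounded coefficients, of delayed values of $C_k\lambda_k$ and $C_k\lambda_k'$. This proves Step 1, and we may now assume that $\varepsilon$ is small.

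*Step 2: low frequencies.* Let $\operatorname{Im}\omega>0$ and $\langle\omega\rangle=1+|\omega|$. Taylor expansion of the kernel shows, as in [1, Proposition 6.2], that both $M^1$ and $M^2$ satisfy
$$M_{kk}=C_k+\frac{i\omega C_k^2}{4\pi}+O(\varepsilon^3\langle\omega\rangle^2),\qquad M_{kl}=C_kC_l\Phi_\omega(c_k-c_l)+O(\varepsilon^3\langle\omega\rangle)\quad(k\ne l).$$
For $\varepsilon\langle\omega\rangle\le c$ with $c$ small, all three matrices therefore have inverses of size $O(\varepsilon^{-1})$. Moreover, for $\alpha=2,3$,
$$M^\alpha-M^1=O(\varepsilon^{5-\alpha}\langle\omega\rangle^2),\qquad|(\ell^\alpha-\ell^1)(v)|\le C\varepsilon^{5-\alpha}\|v\|_{C^2(\mathcal B)}.$$
All three functionals are bounded by $C\varepsilon\|v\|_{C^1(\mathcal B)}$. In this frequency range we conclude that
$$|\hat g(\omega)|\le C\varepsilon^{5-\alpha}\langle\omega\rangle^3\,\|\widehat{u^{\rm inc}}(\omega)\|_{C^2(\mathcal B)}.$$
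The last factor decays rapidly in $\operatorname{Re}\omega$, uniformly for $0<\operatorname{Im}\omega\le1$. Take $\Lambda=c/(2\varepsilon)$. Fourier inversion applied to $\varphi_\Lambda*(e^{-\gamma t}g)$, followed by $\gamma\to0$, gives $\|\varphi_\Lambda*g\|_\infty\le C\varepsilon^{5-\alpha}$.

*Step 3: high frequencies.* The kernel $\varphi_\Lambda$ has integral $1$, and all its higher moments vanish. By Taylor's formula and Step 1,
$$\|g-\varphi_\Lambda*g\|_\infty\le C\Lambda^{-3}\|g'''\|_\infty\le C\varepsilon^3.$$
Together with Step 2, this gives $\|g\|_\infty=O(\varepsilon^{5-\alpha})$. $\square$
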